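\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Supp}{\operatorname{Supp}}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcoro}[bigthm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title[Fiber spaces with flat direct image]{Fiber spaces with flat direct image:\\ Kodaira dimension zero}
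\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Guenancia and P\u aun proved that a K\"ahler family of log Calabi--Yau manifolds with flat Narasimhan--Simha metric is locally trivial. We prove a bimeromorphic version in which the log canonical class has Kodaira dimension zero and the boundary is a closed positive current. It applies to projective families under a log canonical condition, and to all K\"ahler families of numerical dimension zero. The statement is local on the base. Abundance fails for such boundaries, and the proof uses no good minimal model.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p:(X,B)\to Y$ be a K\"ahler fiber space with klt generic fibers. By \cite[Thm.~A]{CGP}, if $c_1(K_{X_y}+B_y)=0$ and $p_*(m(K_{X/Y}+B))$ is flat for the Narasimhan--Simha metric, then $p$ is locally trivial over its log smooth locus. The aim announced in that paper is a criterion for the birational equivalence of the fibers under the weaker hypothesis
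$$\kappa(K_{X_y}+B_y)=0 .$$
We prove such a criterion, and we allow $B$ to be replaced by a closed positive current. In this generality the fibers need not have any model with numerically trivial log canonical class (Example~\ref{ex:ab}), so the problem does not reduce to the Calabi--Yau case.

\subsection*{Main results}

Let $p:X\to Y$ be a proper surjective holomorphic map with connected fibers between K\"ahler manifolds. Let $T$ be a closed positive $(1,1)$-current and $E=\sum e_iE_i$ an effective $\R$-divisor on $X$. We assume that there is a relative volume form $\nu$, that is, a singular Hermitian metric on $-K_{X/Y}$, with curvature
$$\Ric\nu=T-[E].$$
This is only needed locally over $Y$. We write $\nu_y$ for the induced measure on $X_y$ and set $V(y):=\nu_y(X_y)$. The basic example is $T=[B]$ and $\nu=|\Omega|^{2/m}/|f_B|^2$, where $\Omega$ generates $p_*(m(K_{X/Y}+B))$ and has divisor $mE$. Then $V^m$ is the squared Narasimhan--Simha norm of $\Omega$.

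We use the following terminology.
\begin{itemize}
\item $\kappa(E_y)=0$ means that $h^0(X_y,k\lceil E\rceil)=1$ for all $k\ge1$.
\item An effective divisor on a compact K\"ahler manifold is \emph{exceptional} if it is the negative part of its own divisorial Zariski decomposition \cite{Bou}. This is what we mean by numerical dimension zero. It depends only on the support.
\item $(X,T+E_{\rm red})$ is \emph{log canonical} if $e^{-\psi}|s|^{-2c}$ is locally integrable for all $c<1$, where $\psi$ is a local potential of $T$ and $s$ a local equation of $E_{\rm red}$. For instance, this holds if $T=[B]+\beta$, where $B$ has coefficients in $(0,1)$ and no common component with $E$, the support of $B+E$ is snc, and $\beta\ge0$ has zero Lelong numbers.
\item $Y^\circ$ is the set of regular values $y$ such that $X_y\not\subset\Supp E$ and $h^0(X_y,\lceil E\rceil)=1$. Under $(i)$ below it is open and contains a dense Zariski open set.
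\end{itemize}

\begin{bigthm}\label{A}
Assume that
\begin{enumerate}
\item[$(i)$] $\kappa(E_y)=0$ for almost every $y$;
\item[$(ii)$] $\log V$ agrees almost everywhere with a pluriharmonic function.
\end{enumerate}
Assume also one of the following:
\begin{enumerate}
\item[$(a)$] $p$ is projective and $(X,T+E_{\rm red})$ is log canonical;
\item[$(b)$] $E_y$ is exceptional for almost every $y$.
\end{enumerate}
Then every point of $Y^\circ$ has a neighborhood $U$ with a point $y_1\in U$ and a bimeromorphic map
$$\Phi:X_{y_1}\times U\dashrightarrow p^{-1}(U)$$
over $U$. For every $y\in U$ it induces a bimeromorphic map $\Phi_y:X_{y_1}\dashrightarrow X_y$, and
$$\Phi_y^*\big(\nu_y/V(y)\big)=\nu_{y_1}/V(y_1).$$
If $E=0$, then $\Phi$ is biholomorphic.
\end{bigthm}

The case $E=0$, $T=[B]$ is the local triviality over the smooth locus in \cite[Thm.~A]{CGP}. Condition $(ii)$ is necessary for a trivialization which respects the current $\Ric\nu$. Condition $(i)$ cannot be dropped, and $\Phi$ cannot be chosen biholomorphic in general (\S\ref{sec:ex}). For pairs we obtain the following.

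\begin{bigcoro}\label{Bc}
Let $p:(X,B)\to Y$ be a K\"ahler fiber space, with $B$ an effective $\Q$-divisor. Assume that the very general fiber is klt with $\kappa(K_{X_y}+B_y)=0$, and that $p_*(m(K_{X/Y}+B))$ is nonzero and Hermitian flat on a dense Zariski open set. Assume that $p$ is projective, or that $K_{X_y}+B_y$ has numerical dimension zero for very general $y$. Then, locally over a dense Zariski open subset of $Y$, the pair $(X,B)$ is crepant bimeromorphic to a product.
\end{bigcoro}

The map $\Phi$ is the flow of meromorphic vector fields. Such flows are transcendental in general, as the Painlev\'e equations show. We integrate them by the following result.

\begin{bigthm}\label{C}
Let $p:X\to\B$ be a proper submersion with connected fibers from a K\"ahler manifold to a ball. Let $v_1,\dots,v_d$ be meromorphic lifts of the coordinate vector fields, with poles on a divisor $D\not\supset X_0$. If $D\cap X_0$ is exceptional, then $(x,t)\mapsto\exp(\sum t_jv_j)(x)$ extends to a bimeromorphic trivialization of $p$ near $0$.
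\end{bigthm}

We expect $(i)$ and $(ii)$ alone to suffice in Theorem~\ref{A}, but we do not prove this. We also do not extend the other assertions of \cite[Thm.~A]{CGP}, which concern the positivity of the relative Ricci-flat metric and the singular fibers.

\subsection*{Previously known results}

For algebraic families whose fibers have good minimal models, statements like Corollary~\ref{Bc} are due to Kawamata \cite{Kaw} and Ambro \cite{Amb}. The closest work is the preprint \cite{OAI1}. It proves birational constancy for algebraic families with $\kappa=0$ and flat top Hodge line, without good minimal models. The poles of a lifted vector field are shown there to lie in the asymptotic fixed part, and are then contracted. Our Theorem~\ref{poles} is the analogue of that step for currents, over a ball.

Abundance and good minimal models for K\"ahler pairs are the subject of the preprints \cite{OAI3,HL}. Granting them, the last assumption of Corollary~\ref{Bc} is automatic. We do not use these results, and they do not apply to currents.

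For $E=0$ and a product family, Theorem~\ref{A} is a form of the equality case of Berndtsson's convexity theorem; see \cite{Ber15} and, for singular weights, \cite{LSWZ}. Our contribution is the case $E\neq0$ with a transcendental boundary.

\subsection*{Main steps of the proof}

\noindent$\bullet$ Flatness forces equality in a weighted Bochner--Kodaira inequality. This produces meromorphic lifts $v$ of the coordinate fields which preserve $\nu$. The singular weight is handled in the spirit of \cite{DPS}.

\smallskip
\noindent$\bullet$ Off an exceptional divisor, $\om$-psh functions of logarithmic growth satisfy a uniform bound. We apply it to the Legendre transforms of the Nevanlinna characteristic of the flow. This gives Theorem~\ref{C}, and with it case $(b)$.

\smallskip
\noindent$\bullet$ In case $(a)$ we show that the polar divisor of $v$ is exceptional, even when $E_y$ is not. We use a psh function $g$ on $X\smallsetminus\Supp E$ of almost maximal growth. Its main property, Proposition~\ref{lelong}, is a variant of the results on minimal metrics in \cite{OAI2,CP} (see also \cite{Ext}), and we prove it by the method of $L^{2/m}$-extremal sections found in \cite{OAI1,CP}. The hypothesis $\kappa=0$ implies that a Hamiltonian $f$ of $v$ grows no faster than $v$, when growth is measured by $g$. The identity $\bar v(f)=|v|^2$ then halves the growth of $v$, and we iterate.

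\subsection*{Organization of the paper}
The lifts are constructed in \S\ref{sec:lift}. Theorem~\ref{C} is proved in \S\ref{sec:int}, and the poles are studied in \S\ref{sec:poles}. In \S\ref{sec:end} we prove Theorem~\ref{A} and Corollary~\ref{Bc} and give examples.

\section{Meromorphic horizontal lifts}\label{sec:lift}

\subsection{Setting}\label{set1}
Assume $(i)$ and $(ii)$. Fix a coordinate unit ball $\B\Subset Y^\circ$ with coordinates $t_1,\dots,t_d$, and replace $X$ by $p^{-1}(\B)$. All the data, including the K\"ahler form $\om$, are defined near $\overline X$. Let $n$ be the dimension of the fibers and put $M:=X\smallsetminus\Supp E$. We normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$.

By $(ii)$ we may assume that $V=1$ almost everywhere. We also write $\nu$ for the measure $\nu_t\otimes dt$ on $X$, where $dt$ is Lebesgue measure. Thus
\begin{equation}\label{flat}
p_*\nu=dt .
\end{equation}

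Let $\sigma$ be the canonical section of $\cO(\lceil E\rceil)$, viewed as a top form with values in $L:=\lceil E\rceil-K_X$. Then $\nu=|\sigma|^2e^{-\psi}$ for a weight $\psi$ on $L$ with $dd^c\psi=T+[\lceil E\rceil-E]\ge0$. Multiplication by $\sigma$ identifies $(0,q)$-forms in $L^2(\nu)$ with square integrable $L$-valued $(n+d,q)$-forms. A $\dbar$-equation between such forms extends from $M$ to $X$ \cite[Lem.~6.9]{Dem}. In particular, a holomorphic function on $M$ which lies in $L^2_{\rm loc}(X,\nu)$ is meromorphic, with a pole of order less than $1+e_i$ along $E_i$.

\begin{prop}\label{lift}
For each $j$ there are a holomorphic vector field $v$ on $M$, a smooth function $f$ on $M$ and a K\"ahler form $\om'$ on $X$ such that $v,f\in L^2_{\rm loc}(X,\nu)$ and
$$dp(v)=\frac{\partial}{\partial t_j},\qquad \iota_v\om'=i\dbar f,\qquad \int_M v(\xi)\,d\nu=0\quad\text{for all }\xi\in\mathcal C^\infty_c(M).$$
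\end{prop}

The last property says that in coordinates where $v=\partial/\partial z_1$, the density of $\nu$ does not depend on $z_1$. So the local flow of $v$ preserves $\nu$.

\subsection{A weighted Poincar\'e inequality}
Fix a smooth metric on $\cO(\lceil E\rceil)$ and set
$$\Pi h(t):=\int_{X_t}h|\sigma|^2\om^n\Big/\int_{X_t}|\sigma|^2\om^n,\qquad X(r):=p^{-1}(\{|t|<r\}).$$

\begin{lemm}\label{poinc}
There are $C,q>0$ such that, if $h,\dbar h\in L^2_{\rm loc}(X,\nu)$, $r\in[\frac12,1)$ and $r'=\frac{1+r}2$, then
$$\int_{X(r)}|h-\Pi h|^2d\nu+\int_{|t|<r}|\dbar\Pi h|^2dt\le\frac{C}{(1-r)^q}\,I,\qquad I:=\int_{X(r')}|\dbar h|_\om^2\,d\nu .$$
\end{lemm}

\begin{proof}
We have $h^0(X_t,\lceil E\rceil)=1$ for all $t\in\overline\B$. So the first positive eigenvalue of the Dolbeault Laplacian on sections of $\cO(\lceil E\rceil)|_{X_t}$ is bounded below, and $h':=h-\Pi h$ satisfies
$$\int_{X_t}|h'\sigma|^2\om^n\le C\int_{X_t}|\dbar h|^2|\sigma|^2\om^n .$$
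Subtract the constant $\Pi h(t)$ from $h$ and differentiate the formula for $\Pi h$ along smooth lifts of the $\partial/\partial\bar t_j$. This bounds $|\dbar\Pi h(t)|^2$ by the same right-hand side. The computation is done for $h\sigma$ smooth, and the general case follows by regularization. Since $|\sigma|^2\om^{n+d}\le C\nu$, we get from \eqref{flat}
$$\int_{X(r')}|h'\sigma|^2\om^{n+d}+\int_{|t|<r'}|\dbar\Pi h|^2dt+\int_{X(r')}|\dbar h'|^2d\nu\le CI .$$

Cover $\overline X$ by finitely many coordinate balls $W'\Subset W$. On the pseudoconvex set $W\cap X(r')$, H\"ormander's theorem gives $h_1$ with $\dbar h_1=\dbar h'$ and $\int|h_1|^2d\nu\le CI$. Then $a:=(h'-h_1)\sigma$ is a holomorphic section of the multiplier ideal $\cI(\psi)$, and its unweighted $L^2$ norm is at most $CI^{1/2}$.

Let $a_1,\dots,a_k$ generate $\cI(\psi)$ near $\overline W$. On a log resolution of this ideal, $a$ is divisible by the local monomial generator. The mean value inequality, and then the maximum principle on polydisks of radius comparable to $1-r$, give
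$$|a|^2\le C(1-r)^{-q}I\sum|a_i|^2\quad\text{on }W'\cap X(r).$$
Since $\sum|a_i|^2e^{-\psi}$ is integrable, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{lift}}
We take $j=1$. Fix $K>q+4$ and set
$$\vp:=-K\log(1-|t|^2),\qquad\mu:=e^{-\vp}\nu,\qquad\om':=\om+i\partial\dbar\vp,\qquad\vp_1:=\partial\vp/\partial t_1 .$$
The metric $\om'$ is complete. Norms are taken with respect to $\om'$ and $\mu$, and $|\cdot|_\vp$ is the norm defined by $i\partial\dbar\vp$ on the base. Let $\mathcal D$ be the Hilbert space of functions $h$ with $h,\dbar h\in L^2(\mu)$. It contains $\vp_1$. By \eqref{flat} and an integration by parts on $\B$,
\begin{equation}\label{eq}
\|\vp_1\|^2=\int\vp_{1\bar1}\,d\mu .
\end{equation}

\smallskip\noindent\emph{Step 1. Approximate lifts.}
For $h\in\mathcal D$ we have
$$\langle h,\vp_1\rangle=\langle h-\Pi h,\vp_1\rangle+\int_\B\frac{\partial\Pi h}{\partial\bar t_1}e^{-\vp}dt .$$
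By Lemma~\ref{poinc}, the shell $1-|t|\sim2^{-l}$ contributes at most $C2^{-l(K-1)}2^{l(q+K+2)/2}\|\dbar h\|$ to the right-hand side. These bounds are summable, which also justifies the integration by parts. Hence $|\langle h,\vp_1\rangle|\le C\|\dbar h\|$.

For $\delta>0$ let $h_\delta\in\mathcal D$ minimize $J(h):=\|\dbar h\|^2+\delta\|h-\vp_1/\delta\|^2$. Define the $(1,0)$-field $w_\delta$ by $\iota_{w_\delta}\om'=i\dbar h_\delta$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int w_\delta(\bar\xi)\,d\mu=\langle\vp_1-\delta h_\delta,\xi\rangle,\qquad\xi\in\mathcal D.
\end{equation}
Taking $\xi=h_\delta$ gives
\begin{equation}\label{apriori}
\|w_\delta\|^2+\delta\|h_\delta\|^2=\langle\vp_1,h_\delta\rangle\le C,\qquad\|\vp_1-\delta h_\delta\|\le\|\vp_1\| .
\end{equation}

\smallskip\noindent\emph{Step 2. The Bochner inequality.} We claim that
\begin{equation}\label{boch}
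\|\dbar w_\delta\|^2+\int|dp(w_\delta)|_\vp^2\,d\mu\le\|\vp_1\|^2 .
\end{equation}
By \cite[Thm.~9.1]{Dem} there are smooth weights $\psi_k\downarrow\psi$ near $\overline X$ with $i\partial\dbar\psi_k\ge-\lambda_k\om$, where $0\le\lambda_k\le C$ and $\lambda_k\to0$ almost everywhere. Keep $\delta$ fixed. Let $\mu_k\uparrow\mu$, $\|\cdot\|_k$, $J_k$, $h^k$ and $w^k$ be the objects attached to $\psi_k$.

The form $\dbar(h^k\sigma)$ is closed, and its image under $\dbar^*$ is $(\vp_1-\delta h^k)\sigma$. The Bochner--Kodaira formula for $(n+d,1)$-forms on a complete K\"ahler manifold \cite{Ber10} gives
\begin{equation}\label{bochk}
\|\dbar w^k\|_k^2+\int|dp(w^k)|^2_\vp\,d\mu_k\le\|\vp_1\|^2+\int\lambda_k|w^k|^2d\mu_k .
\end{equation}
We have $J_k(h^k)\le J_k(h_\delta)\le J(h_\delta)$. By monotone convergence, a weak limit $h$ of the $h^k$ satisfies $J(h)\le\liminf J_k(h^k)$. The minimality of $h_\delta$ then shows that
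$$\|w_\delta-w^k\|_k^2\le J_k(h_\delta)-J_k(h^k)\longrightarrow0 .$$
So the last term of \eqref{bochk} tends to $0$ by dominated convergence, and \eqref{boch} follows by lower semicontinuity.

\smallskip\noindent\emph{Step 3. The limit.}
Taking $\xi=\vp_1$ in \eqref{EL} gives $\int\langle dp(w_\delta),\partial/\partial t_1\rangle_\vp\,d\mu=\|\vp_1\|^2+O(\delta)$. Together with \eqref{eq} and \eqref{boch}, this yields
$$\|\dbar w_\delta\|^2+\int|dp(w_\delta)-\partial/\partial t_1|^2_\vp\,d\mu=O(\delta).$$
By \eqref{apriori}, a subsequence of $w_\delta$ converges weakly to some $v\in L^2(\mu)$. This field is holomorphic on $M$ and lifts $\partial/\partial t_1$. Since $\delta h_\delta\to0$, equation \eqref{EL} becomes $\int v(\xi e^{-\vp})\,d\nu=0$.

By Lemma~\ref{poinc}, we may assume that $h_\delta-\Pi h_\delta$ and $\dbar\Pi h_\delta$ converge weakly, locally over $\B$. The second limit is $\dbar$-closed on $\B$, hence exact. So $\iota_v\om'=i\dbar f$ with $f\in L^2_{\rm loc}(X,\nu)$, and $f$ is smooth on $M$ by ellipticity. \qed

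\section{Integration of meromorphic vector fields}\label{sec:int}

\subsection{Exceptional divisors}
We recall from \cite[\S3]{Bou} that the minimal multiplicity of a class along a prime divisor is lower semicontinuous on the pseudoeffective cone. It is at most the generic Lelong number of any positive current in the class. The negative part of any pseudoeffective class is exceptional.

\begin{lemm}\label{exc}
Let $D$ be an exceptional divisor on a compact K\"ahler manifold $(F,\om)$, and put $\tau:=-\log|\sigma_D|^2\ge1$ for a smooth metric. Let $K\subset F\smallsetminus D$ be a closed ball. There is a constant $C$ such that every $\om$-psh function $u$ on $F\smallsetminus D$ with $u\le O(\tau)$ satisfies
$$u\le\sup_Ku+C\tau .$$
If moreover $u$ is psh, then it is constant.
\end{lemm}

\begin{proof}
On $F$ we can write $\om+dd^cu=R-\sum c_i[D_i]$, where $R\ge0$ has no mass on the components $D_i$ of $D$. We claim that $c:=\max c_i$ is bounded above independently of $u$.

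Otherwise $c=c_1\to\infty$ along a sequence, after renumbering. The positive current $c^{-1}(R+\sum c_i^-[D_i])$ has no mass on $D_1$. Its class subconverges to that of a divisor $\sum b_iD_i$ with $b_i\ge0$ and $b_1=1$. This class has minimal multiplicity zero along $D_1$, which is impossible as $D$ is exceptional.

So for fixed constants $C_0,C_1$, the function $u-C_0\tau$ extends to a $C_1\om$-psh function on $F$. The estimate follows from the compactness of such functions modulo constants. If $u$ is psh, apply the estimate to $ku$ and let $k\to\infty$. We get $u\le\sup_Ku$, so $u$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We use Ivashkovich's theorem \cite{Iv92} (see also \cite{Iv04} for noncompact targets): \emph{a meromorphic map from a domain in $\mathbb C^k$ to a holomorphically convex K\"ahler manifold extends meromorphically to the envelope of holomorphy.} In particular, such maps extend across analytic sets of codimension two.

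Put $\Phi(x,t):=\exp(\sum t_jv_j)(x)$ for $x\in F^\circ:=X_0\smallsetminus D$, and $\B_r:=\{|t|<r\}$. We prove the following more precise statement.

\begin{prop}\label{integ}
In the setting of Theorem~\ref{C}, suppose that for one point $x_0\in F^\circ$ the flow defining $\Phi(x_0,t)$ exists in $X\smallsetminus D$ for all $t\in\B_r$. Then $\Phi$ extends to a bimeromorphic map $X_0\times\B_r\dashrightarrow p^{-1}(\B_r)$ over $\B_r$.

Moreover, let $D'\supset D$ be a divisor not containing $X_0$. For almost every $(x,t)$, the path $\theta\mapsto\Phi(x,\theta t)$, $0\le\theta\le1$, is an integral curve of $\sum t_jv_j$ in $X\smallsetminus D'$.
\end{prop}

\begin{proof}
Let $\tau$ be as in Lemma~\ref{exc} on $X_0$. The fields $v_j$ have poles of finite order. Hence there is $C_0$ such that for $|t|\le e^{-C_0\tau(x)}$, the point $\Phi(x,t)$ is defined and stays in a coordinate ball of fixed size around $x$.

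\smallskip\noindent\emph{Step 1. Extension to $F^\circ\times\B_r$.}
Let $\rho(x)$ be the supremum of the $s\le r$ such that $\Phi$ extends meromorphically to $W\times\B_s$ for some neighborhood $W$ of $x$. Over a coordinate ball, the envelope of holomorphy of the Hartogs domain $\{|t|<\rho(x)\}$ is obtained by replacing $-\log\rho$ with its largest psh minorant \cite[Ch.~3]{JP}. By Ivashkovich's theorem, $-\log\rho$ is therefore psh. It is at most $O(\tau)$, so it is constant by Lemma~\ref{exc}. Hence $\rho\equiv\rho(x_0)=r$.

\smallskip\noindent\emph{Step 2. The current $S:=\Phi^*\om$ has finite mass.}
The current $S$ is closed and positive on $F^\circ\times\B_r$, has locally integrable coefficients, and is smooth near $F^\circ\times\{0\}$. Write $S=dd^c\phi$ on $W\times\B_r$, with $W$ a ball. Let $\cT(x,s)$ be the mean of $\phi(x,\cdot)$ over $\{|t|=s\}$, minus $\phi(x,0)$.

The function $\cT$ does not depend on the choice of $\phi$. It is nonnegative, and it is convex and increasing in $\log s$. The average of $S$ under the unitary group is
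\begin{equation}\label{avg}
\om|_{X_0}+dd^c\cT(x,|t|)\ge0 .
\end{equation}
For $s\le e^{-C_0\tau(x)}$ we can compute $\cT(x,s)$ with a bounded local potential of $\om$, so that $\cT(x,s)\le C$.

Fix $s_1<r$. For $\lambda>0$ set
$$u_\lambda(x):=\inf_{0<s<s_1}\big(\cT(x,s)+\lambda\log(s_1/s)\big).$$
By \eqref{avg} and Kiselman's minimum principle \cite{Kis}, $u_\lambda$ is $\om$-psh on $F^\circ$. The choice $s=s_1e^{-C_0\tau(x)}$ shows that $u_\lambda\le O(\tau)$ for each $\lambda$. We also have $u_\lambda\le\cT(\cdot,s_1)$, which is bounded on compact sets. By Lemma~\ref{exc}, $u_\lambda\le C\tau$ with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ gives
$$\cT(\cdot,s_1)\le C\tau .$$
So $\cT(x,|t|)-C\tau(x)$ extends to a quasi-psh function on $X_0\times\B_{s_1}$. Thus the current \eqref{avg}, and with it $S$, has locally finite mass near $\Sigma:=(D\cap X_0)\times\B_r$. By the Skoda--El Mir theorem, the trivial extension of $S$ is closed.

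\smallskip\noindent\emph{Step 3. Extension across $\Sigma$.}
The argument is in the spirit of \cite{Siu75}. We work over a relatively compact part of $\B_r$. Cover its preimage in $X$ by finitely many sets $\frac13W$, where $W$ is a coordinate ball. By Lelong's area bound there is $\ep>0$ such that a holomorphic disk of area less than $\ep$, with boundary in $\frac13W$, is contained in $\frac23W$.

The current $S$ does not charge divisors. By \cite{Siu74}, the points where its Lelong number is at least $\ep$ form an analytic set of codimension at least two. Let $z$ be a smooth point of $\Sigma$ outside this set, and let $\phi$ be a potential of $S$ near $z$.

A general line through $z$ is transverse to $\Sigma$ and misses the indeterminacy locus of $\Phi$. The restriction of $\phi$ to it has Lelong number less than $\ep$ at $z$. So a small disk $\Delta\ni z$ in this line satisfies $\int_{\partial\Delta}d^c\phi<\ep$. The restriction of $\Phi$ to $\Delta\smallsetminus\{z\}$ has finite area, so it extends to $\Delta$ by Bishop's theorem. After shrinking $\Delta$, we may assume that $\Phi(\overline\Delta)\subset\frac13W$.

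Both $\phi$ and $\Phi$ are smooth near $\partial\Delta$. Hence, for almost every nearby parallel disk $\Delta'$, the map $\Phi|_{\Delta'}$ extends holomorphically, has area less than $\ep$, and has boundary in $\frac13W$. So $\Phi$ takes its values in the closure of $\frac23W$ near $z$, and it extends by Riemann's theorem. The remaining set has codimension two, so $\Phi$ is meromorphic on $X_0\times\B_r$.

\smallskip\noindent\emph{Step 4. Conclusion.}
The identity $d\Phi(\sum t_j\partial/\partial t_j)=\sum t_jv_j$ persists by analytic continuation. The indeterminacy locus and the preimage of $D'$ lie in a proper analytic subset, which has real codimension at least two. So for almost every $(x,t)$ the segment $\{(x,\theta t)\}_{0\le\theta\le1}$ avoids them, and its image is an integral curve. By uniqueness of integral curves, $\Phi$ is injective on a set of full measure. Hence it is bimeromorphic.
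\end{proof}

\section{Poles of the horizontal lifts}\label{sec:poles}

In this section we assume $(i)$, $(ii)$ and $(a)$, and we prove the following.

\begin{theo}\label{poles}
Let $D$ be the polar divisor of the lifts $v_1,\dots,v_d$ of Proposition~\ref{lift}. Then $D\cap X_t$ is exceptional for almost every $t$.
\end{theo}

\subsection{Setting}
We may assume that $E\ne0$. After shrinking $\B$, all the data are defined over a neighborhood of the closure of a larger ball $\B'$. Let $A$ be a relatively very ample line bundle, with a smooth metric of positive curvature $\om_A$.

Put $a_i:=1+e_i$, and let $k_i<a_i$ be the largest pole order of the lifts along $E_i$. Choose rational numbers $\eta\in(0,\frac18]$ and $b_i$ such that
\begin{equation}\label{choice}
k_i\le(1-5\eta)a_i,\qquad6\eta a_i<1,\qquad e_i<b_i<a_i\le(1+\eta)b_i .
\end{equation}
Set $G:=\sum b_iE_i$ and $\tau:=-\sum b_i\log|\sigma_{E_i}|^2\ge0$.

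The measure $e^\tau\nu$ is finite because $(X,T+E_{\rm red})$ is log canonical. Up to a smooth factor, its local density is $e^{-\psi'}$, where $\psi'$ is a psh weight on $G-K_X$. So this density is bounded below, and it lies in $L^{1+\delta}$ for some $\delta>0$ by the openness theorem \cite{GZ}.

Let $g$ be the largest psh function on $M$ with $g\le\tau$. Then $0\le g\le\tau$, and $g-\tau$ is quasi-psh on $X$.

For integers $j,m\ge1$ with $mG$ integral, let $\mathfrak b_{m,j}$ be the relative base ideal of $mG+jA$. Its zero set lies in $\Supp E$. Almost every $t\in\B$ has the following properties.
\begin{enumerate}
\item[(G1)] The measure $e^\tau\nu_t$ is finite.
\item[(G2)] For all $m,j$, every section of $mG+jA$ on $X_t$ extends over a neighborhood of $\overline{\B'}$.
\item[(G3)] For all $m,j$ and $P\in\Q_+$, if $|\mathfrak b_{m,j}|^{2P/m}e^{-P(g-\tau)}$ is integrable on $X_t$ for a smooth volume form, then it is integrable near $X_t$.
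\end{enumerate}
The first two follow from Fubini's theorem and generic base change. For (G3), pass to a log resolution of $\mathfrak b_{m,j}$. There, integrability means that a certain holomorphic section $\varsigma$ belongs to a multiplier ideal $\cI$. Integrability on a general fiber gives $\varsigma\in\cI+\mathfrak m_t\cO$, by the Ohsawa--Takegoshi theorem. For general $t$ the sheaf $\cO/(\cI+\varsigma\cO)$ is flat over $t$, and then Nakayama's lemma gives $\varsigma\in\cI$.

We fix such a point and denote its fiber by $X_0$. From now on, statements on $X$ concern a small neighborhood of $X_0$. For a component $R$ of $E$ in such a neighborhood, we write $a_R$ and $b_R$ for its coefficients.

We view a section $S$ of $mG+jA$ as a section of $jA$ with poles on $E$, and we put
$$u_S:=\tfrac1m\log|S|^2\quad\text{on }M .$$
Then $dd^cu_S\ge-\frac jm\om_A$, with equality off the zeros of $S$.

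\subsection{Finite generation}
Let $\ep>0$ be rational. On $X_0$ the weight $\psi'$ has trivial multiplier ideal, by (G1). For $k$ large and divisible, $\cO(k(G-K_{X_0}+\ep A))\otimes\cI(k\psi')$ is globally generated. By Demailly's approximation theorem and \cite[\S9.2]{Laz}, a general section has divisor $k\Delta$ with $(X_0,\Delta)$ klt. So $G+\ep A\sim_\Q K_{X_0}+\Delta$ on $X_0$, and its section ring is finitely generated \cite[Cor.~1.1.2]{BCHM}.

Choose $m$ so that $j=m\ep$ is an integer and the ring of $\cL:=mG+jA$ on $X_0$ is generated in degree one. Let $S_\alpha$ be extensions of a general basis of $H^0(X_0,\cL)$, and put
$$u_\alpha:=u_{S_\alpha},\qquad u:=\max_\alpha u_\alpha\le\tau+C .$$
Let $Z$ be the union of the components of $E$ on which all the $S_\alpha$ vanish as sections of $\cL$. We call the other components \emph{free}. Near a general point of a free component, $u_\alpha=\tau+O(1)$ for every $\alpha$.

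\begin{lemm}\label{fg}
The following hold.
\begin{enumerate}
\item $Z\cap X_0$ is exceptional.
\item $g\le u+C$.
\item Let $\ell\in\Q_+$. Let $H$ be a meromorphic function with poles on $E\cup\{S_\alpha S_{\alpha'}=0\}$, whose pole order along each free component $R$ is at most $\ell b_R$. Then
$$|H|^2\le Ce^{\ell u+C(2u-u_\alpha-u_{\alpha'})} .$$
\end{enumerate}
\end{lemm}

\begin{proof}
The bundle $\cL|_{X_0}$ is big. By finite generation, its fixed divisor is its negative part. This gives (1).

Adding an effective divisor supported on the negative part increases the negative part by that same divisor \cite[\S3]{Bou}. So allowing poles on $Z$ does not enlarge $H^0(X_0,k\cL)$. By base change and Nakayama's lemma, every meromorphic section $S$ of $k\cL$ near $X_0$ with poles on $Z$ is a polynomial of degree $k$ in the $S_\alpha$, with coefficients holomorphic on the base. Hence
\begin{equation}\label{dom}
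|S|^2\le Ce^{kmu}.
\end{equation}

For $k$ large, $k\cL\otimes\cI(km(g-\tau))$ is relatively generated, by Nadel vanishing. By the Ohsawa--Takegoshi theorem, finitely many generators $S$ satisfy $e^{kmg}\le C\sum|S|^2$. So \eqref{dom} gives (2).

For (3), choose positive integers $N,k$ with $N\ell=km$. Apply \eqref{dom} to $H^Ns\,(S_\alpha S_{\alpha'})^q$, where $q$ is large and $s$ runs through generators of $kjA$.
\end{proof}

\subsection{Growth of the envelope}
The next statement is an approximate converse to Lemma~\ref{fg}(2).

\begin{prop}\label{lelong}
Let $P>0$. If $\ep$ is small enough, then $e^{P(u-g)+\tau}\in L^1(\nu)$ near $X_0$.
\end{prop}

\begin{proof}
For $s\in H^0(X_0,\cL)$ put
$$\|s\|:=\int_{X_0}e^{u_s}d\nu_0,\qquad q(s):=\sup\Big\{q\ge0\ ;\ \int_{X_0}e^{(1+q)u_s-qg}d\nu_0<\infty\Big\}.$$
It suffices to prove that, for any given $P$, we have $q(s)>P$ for all $s$ when $\ep$ is small.

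Indeed, $u$ is bounded below, so this gives $e^{P(u-g)}\in L^1(\nu_0)$. Since $\nu_0\ge C^{-1}|\sigma|^2\om^n$, H\"older's inequality gives $e^{\theta P(u-g)}\in L^1(X_0,\om^n)$ for some $\theta>0$ independent of $P$ and $\ep$. By (G3), the same holds near $X_0$. We conclude by H\"older's inequality, because $P$ is arbitrary and $e^\tau\nu$ has an $L^{1+\delta}$ density.

Below, $o(1)$ tends to zero with $\ep$, uniformly in $m$ and $s$. Note that $m\ge1/\ep$.

\smallskip\noindent\emph{Step 1. There is a constant $\Lambda$ such that $\|s\|=1$ implies}
\begin{equation}\label{neck}
\int_{\{u_s\ge g+\Lambda\}}e^{u_s}d\nu_0=o(1).
\end{equation}
We argue as in \cite{BP}. By (G2) and Montel's theorem, $s$ has an extension $S$ over $\B'$ which minimizes $I:=\int e^{u_S}d\nu$. The Ohsawa--Takegoshi theorem gives an extension $S'$ with $\int|S'/S|^2e^{u_S}d\nu\le C_0$, where $C_0$ depends only on the base. By minimality and H\"older's inequality, $I\le C_0^{1/m}I^{1-1/m}$. So $I\le C_0$.

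The function $u_S-\tau$ is $C\om$-psh. Hence $u_S\le\tau+C_1$ over $\B$, with $C_1$ uniform. Given a sequence of sections with $\ep\to0$, a subsequence of the $u_S$ converges on $M$ to $-\infty$ or to a psh function bounded by $\tau+C_1$. By the definition of $g$, we get $\limsup u_S\le g+C_1$ at every point of $M$. Now \eqref{neck}, with $\Lambda=C_1+1$, follows from (G1) and dominated convergence.

\smallskip\noindent\emph{Step 2. An extremal section and a competitor.}
Suppose that $q_0:=q(s_0)\le P$ for some $s_0$. The sets $\mathcal N:=\{q>q_0\}$ and $\{q\ge q_0\}$ are linear subspaces of $H^0(X_0,\cL)$. Let $s\neq0$ minimize $\|\cdot\|$ on $s_0+\mathcal N$, and rescale so that $\|s\|=1$. Put
$$w:=u_s-g,\qquad\mu:=e^{u_s}\nu_0 .$$
Then $\mu$ is a probability measure, $\int e^{-w}d\mu\le C$, and $e^{qw}\in L^1(\mu)$ for $-1\le q<q_0$.

Remove from $X_0$ the divisor $E$, the zeros of $s$ and a general hyperplane section. On the resulting Stein manifold, $\Ric\mu\ge0$ and $-w$ is psh. The function
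$$\vartheta(x):=(P+1)x-\log(1+e^{-x})$$
is increasing and strictly concave. So $-\vartheta(w)$ is psh, and its Hessian is at least $|\vartheta''(w)|\,i\partial w\wedge\dbar w$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\Lambda]$ and to $1$ on $[\Lambda+1,\infty)$. Apply H\"ormander's estimate to $\dbar\chi(w)$, approximating $g$ from above by smooth psh functions on an exhaustion. By \eqref{neck}, we obtain a holomorphic function $H$ with
$$\int|H-\chi(w)|^2e^{\vartheta(w)}d\mu\le C\mu(w\ge\Lambda)=o(1).$$
Writing $w^-:=\max(-w,0)$, we deduce that
\begin{equation}\label{H}
\int|H|^2e^{-(P+2)w^-}d\mu=o(1),\qquad\int|1-H|^2e^{\vartheta(w)}d\mu<\infty .
\end{equation}
For $m\ge P+3$, the measure $e^{-(P+2)w^-}\mu$ dominates a positive multiple of $e^{m(u_s-\tau)}\om^n$. So $s':=Hs$ is square integrable for a smooth metric on $\cL$, and it extends to $X_0$.

\smallskip\noindent\emph{Step 3. The contradiction.}
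By \eqref{H} and the inequalities of H\"older and Jensen,
$$\|s'\|^m=\Big(\int|H|^{2/m}d\mu\Big)^m\le\int|H|^2e^{-(P+2)w^-}d\mu\cdot\Big(\int e^{w^-}d\mu\Big)^{P+2}=o(1).$$
Next, let $q$ be slightly larger than $q_0$ and put $\theta:=(1+q)/m$. Then
$$\int|1-H|^{2\theta}e^{qw}d\mu\le\Big(\int|1-H|^2e^{\vartheta(w)}d\mu\Big)^\theta\Big(\int e^{\frac{qw-\theta\vartheta(w)}{1-\theta}}d\mu\Big)^{1-\theta}.$$
The last exponent has slope less than $q_0$ as $w\to+\infty$, because $P+1>q_0$. For $m$ large, it has slope at least $-1$ as $w\to-\infty$. So the right-hand side is finite, which means that $s-s'\in\mathcal N$. Since $\|s'\|<1$, this contradicts the minimality of $s$.
\end{proof}

\subsection{Growth of solutions of the $\dbar$-equation}
Let $v$ be one of the lifts. We call a rational number $c\in[4\eta,1]$ \emph{admissible} if $|v|^2e^{cg}\in L^1(\nu)$ near $X_0$. By \eqref{choice} we have $|v|^2\le Ce^{(1-4\eta)\tau}$, so $4\eta$ is admissible.

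By Proposition~\ref{lelong}, $|v|^2e^{(u-g)/\eta}\in L^1(\nu)$ for small $\ep$. For admissible $c$, H\"older's inequality then gives
\begin{equation}\label{gu}
|v|^2e^{(c-\eta)u}\in L^1(\nu).
\end{equation}

The next statement is the one that uses the full strength of $(i)$. Taking powers and extending them by an injectivity theorem is an idea from the approach to abundance in \cite{DHP}.

\begin{prop}\label{dbar}
Let $c$ be admissible. Let $F$ be a smooth function on $M$ with $|\dbar F|\le C|v|$ and $|F|^2\le Ce^{\ell_0\tau}$ for some $\ell_0\ge0$. Then $|F|^2e^{(c-3\eta)g}\in L^1(\nu)$ near $X_0$.
\end{prop}

We need the following theorem of Zhou and Zhu \cite[Thm.~1.1]{ZZ}. \emph{Let $W$ be a holomorphically convex K\"ahler manifold, $(L,h)$ a singular Hermitian line bundle, and $\Psi\le0$ a locally integrable function. Assume that $\Theta_h+\theta\,dd^c\Psi\ge0$ for all $\theta\in[0,1+\delta]$, where $\delta>0$. Then the natural map}
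$$H^1(W,K_W\otimes L\otimes\cI(he^{-\Psi}))\longrightarrow H^1(W,K_W\otimes L\otimes\cI(h))$$
\emph{is injective.}

\begin{proof}
Fix an integer $N\ge1/\eta$. Take $\ep$ so small that Proposition~\ref{lelong} holds with $P=N(\ell_0+2)$.

\smallskip\noindent\emph{Step 1. Meromorphic approximations of $F$.}
On $M\smallsetminus\{S_\alpha=0\}$ we have $\Ric(e^{(c-\eta)u_\alpha}\nu)\ge(c-\eta)\ep\,\om_A$. By \eqref{gu} and H\"ormander's theorem, there is a holomorphic function $F_\alpha$ on this set with
\begin{equation}\label{Fa}
\int|F-F_\alpha|^2e^{(c-\eta)u_\alpha}d\nu<\infty .
\end{equation}
It is meromorphic on $X$. Put $\lambda:=1-c+2\eta\in[2\eta,1]$. Along a free component $R$, \eqref{Fa} shows that $F_\alpha$ has pole order at most $(\ell_0+2)b_R$, and that $F_\alpha-F_{\alpha'}$ has pole order less than $a_R-(c-\eta)b_R\le\lambda b_R$.

Let $\ell\in[\lambda,\ell_0+2]$ be the least number such that every $F_\alpha$ has pole order at most $\ell b_R$ along every free $R$. Let $W\to X$ be a resolution of the base ideal of $\cL$ which is an isomorphism over $M$. It is covered by the open sets $W_\alpha$ where $u-u_\alpha$ is locally bounded. By Lemma~\ref{fg}(3),
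\begin{equation}\label{sup}
|F_\alpha|^2\le Ce^{\ell u},\qquad|F_\alpha-F_{\alpha'}|^2\le Ce^{\lambda u}
\end{equation}
locally on $W_\alpha$ and on $W_\alpha\cap W_{\alpha'}$ respectively.

\smallskip\noindent\emph{Step 2. We have $\ell\le\lambda+\eta$.}
For $\beta>0$, let $\cI_\beta$ be the sheaf on $W$ of functions which are holomorphic on $M$ and locally in $L^2(e^{-\beta g}\nu)$. Take
$$\beta:=(N-1)\ell+\lambda-1>0,\qquad\beta':=N\ell>\beta .$$
By \eqref{sup} we have, locally,
$$|F_\alpha^N-F_{\alpha'}^N|^2e^{-\beta g}\le Ce^{\beta(u-g)+\tau},\qquad|F_\alpha^N|^2e^{-\beta'g}\le Ce^{\beta'(u-g)} .$$
By Proposition~\ref{lelong}, $(F_\alpha^N-F^N_{\alpha'})$ is a cocycle in $\cI_\beta$ and a coboundary in $\cI_{\beta'}$.

Let $G'$ be a large divisor on $W$ supported on $W\smallsetminus M$. The measure $e^{-\beta'g}\nu$ defines a metric $h$ on $G'-K_W$. Since $\beta>0$, the theorem of Zhou and Zhu applies with $\Psi=-(\beta'-\beta)g$. So the cocycle is already a coboundary in $\cI_\beta$.

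Thus $F_\alpha^N$ differs from a section of $\cI_\beta$ by a global meromorphic function with poles on $E$. By $(i)$, this function comes from the base. Therefore $F_\alpha^N\in\cI_\beta(W_\alpha)$.

If $\ell>\lambda$, some $F_\alpha$ has pole order exactly $\ell b_R$ along some free $R$. Since $g\le\tau$, we get
$$N\ell b_R<a_R+\beta b_R\le(1+\eta+\beta)b_R ,$$
that is, $\ell<\lambda+\eta$.

\smallskip\noindent\emph{Step 3. Conclusion.}
We now have $\ell+c-3\eta\le1$. On the set $\{u_\alpha=u\}$, \eqref{sup} gives
$$|F|^2e^{(c-3\eta)u}\le Ce^\tau+C|F-F_\alpha|^2e^{(c-\eta)u_\alpha}.$$
The right-hand side is integrable by \eqref{Fa}, and $g\le u+C$.
\end{proof}

\subsection{Proof of Theorem \ref{poles}}
Let $f$ be attached to $v$ by Proposition~\ref{lift}. If $\om'=i\partial\dbar\phi$ locally, then $f-v(\phi)$ is holomorphic on $M$ and lies in $L^2(\nu)$, so it is meromorphic. Hence Proposition~\ref{dbar} applies to $F=f$.

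It also applies to $F=v(\tau)$, because $dd^c\tau$ extends smoothly from $M$ to $X$. With $c=4\eta$ we obtain
\begin{equation}\label{flux}
v(\tau)\in L^2(\nu).
\end{equation}
This allows us to integrate by parts. Let $\chi_k:=\chi(\tau/k)$, where the cutoff $\chi$ now equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The derivatives of $\chi_k$ are supported in $\{k\le\tau\le2k\}$, and
\begin{equation}\label{cut}
|v\chi_k|\le\frac Ck|v\tau|,\qquad|v\bar v\chi_k|\le\frac Ck\big(|v\tau|^2+|v|^2\big).
\end{equation}
Let $\zeta\ge0$ be a test function on the base, with small support, equal to $1$ near $p(X_0)$.

\smallskip\noindent\emph{Step 1. We have $|vg|^2e^g\in L^1(\nu)$ near $X_0$.}
Let $\Theta\le\exp$ be a smooth convex increasing function which equals $\exp$ on $(-\infty,\Lambda]$ and is affine near $+\infty$. The function $g$ is locally bounded on $M$ and subharmonic on the leaves of $v$, and $\nu$ is invariant. Hence
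$$\int\zeta\chi_k\,\Theta''(g)|vg|^2d\nu\le\int\Theta(g)\,v\bar v(\zeta\chi_k)\,d\nu .$$
On the support of $\chi_k$ we have $\Theta(g)=O(k)$. By \eqref{flux} and \eqref{cut}, the terms containing derivatives of $\chi_k$ tend to zero as $k\to\infty$. The remaining term is at most $C\int e^\tau d\nu$, with $C$ independent of $\Lambda$. Now let $\Lambda\to\infty$.

\smallskip\noindent\emph{Step 2. If $c$ is admissible, so is $c':=\frac12(1+c-3\eta)$.}
Put $\rho:=\min(e^{c'g},\Lambda)$. Since $\bar v(f)=|v|^2_{\om'}$, we have
$$\int\zeta\chi_k\,\rho\,|v|_{\om'}^2\,d\nu=-\int f\,\bar v(\zeta\chi_k\rho)\,d\nu .$$
Let $k\to\infty$, using \eqref{flux} and \eqref{cut}. The Cauchy--Schwarz inequality gives
$$\int\zeta\rho\,|v|^2_{\om'}\,d\nu\le C\Big(\int|f|^2e^{(c-3\eta)g}d\nu\Big)^{1/2}\Big(\int(1+|vg|^2)e^gd\nu\Big)^{1/2},$$
where the integrals are taken over $\Supp\zeta$. The right-hand side does not depend on $\Lambda$. It is finite by Proposition~\ref{dbar} and Step 1. So $c'$ is admissible.

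\smallskip\noindent\emph{Step 3. Conclusion.}
The iterates of $c\mapsto c'$ converge to $1-3\eta$. Hence $1-4\eta$ is admissible for each of the lifts. Fix $\ep$ small. By \eqref{gu}, we have $|v|^2e^{(1-5\eta)u}\in L^1(\nu)$. So the pole order of $v$ along a free component $R$ is less than
$$a_R-(1-5\eta)b_R\le6\eta b_R<1 .$$
Thus $D\subset Z$ near $X_0$, and $D\cap X_0$ is exceptional by Lemma~\ref{fg}(1). \qed

\section{Proofs of the main results and examples}\label{sec:end}

\subsection{Proof of Theorem \ref{A}}
Let $y_0\in Y^\circ$. Normalize $\nu$ near $y_0$ as in \S\ref{set1}. Let $v_1,\dots,v_d$ be the lifts of Proposition~\ref{lift}, and let $D\subset\Supp E$ be their polar divisor. Then $D\cap X_y$ is exceptional for almost every $y$. This is Theorem~\ref{poles} in case $(a)$, and it follows from the hypothesis in case $(b)$.

Pick $x\in X_{y_0}\cap M$. There is $r>0$ such that, from every point close to $x$, the flow of $\sum t_jv_j$ exists in $M$ up to time one for all $|t|<r$. Choose $y_1$ close to $y_0$ with $D\cap X_{y_1}$ exceptional. The ball $U$ of center $y_1$ and radius $r$ contains $y_0$, and Proposition~\ref{integ} gives the bimeromorphic map $\Phi$ over $U$.

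The flows preserve $\nu$ on $M$ and cover translations of the base. By the last assertion of Proposition~\ref{integ} with $D'=\Supp E$, we have $\Phi^*\nu=\nu_{y_1}\otimes dt$ almost everywhere.

Consider the open set where $\Phi$ is an isomorphism and both the point and its image lie off $E$. By the choice of $r$, it meets every slice $X_{y_1}\times\{y\}$. So every $\Phi_y$ is bimeromorphic. On this open set both measures have psh weights, which agree almost everywhere and hence everywhere. Thus $\Phi_y^*\nu_y=\nu_{y_1}$ for all $y\in U$, and in particular $V\equiv1$.

If $E=0$, the fields $v_j$ are holomorphic on $X$, and $\Phi$ is biholomorphic. \qed

\subsection{Proof of Corollary \ref{Bc}}
Let $\Omega$ be a local generator of the direct image, and put $\nu=|\Omega|^{2/m}/|f_B|^2$. Pass to a log resolution of $B+\operatorname{div}\Omega$, and remove from $Y$ the images of the vertical divisors. Then $\Ric\nu=[B']-[E']$, where $B'$ and $E'$ are effective, have no common component, and have snc total support. The coefficients of $B'$ are less than $1$, so the log canonical condition holds.

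Each component of $E'$ is contracted by the resolution or lies over $\operatorname{div}\Omega$. Hence $\kappa(E'_y)=0$ for very general $y$, and $E'_y$ is exceptional if $K_{X_y}+B_y$ has numerical dimension zero. So Theorem~\ref{A} applies. A bimeromorphic map which preserves $\nu$ preserves all discrepancies, that is, it is crepant. \qed

\subsection{Examples}\label{sec:ex}

\begin{exem}[Abundance fails]\label{ex:ab}
Let $N$ be a non-torsion unitary flat line bundle on an elliptic curve with flat coordinate $x$, and let $z$ be a flat fiber coordinate. Let $F$ be the ruled surface obtained by adding the section at infinity $E$ to the total space of $N$. The volume form
$$\nu_F=(1+|z|^2)^{-3}|dz\wedge dx|^2$$
satisfies $\Ric\nu_F=T-[E]$, with $T$ smooth and semipositive. The normal bundle of $E$ has degree zero and is not torsion. So $\kappa(E)=0$, while $E$ is nef and not numerically trivial, and it cannot be contracted.
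\end{exem}

\begin{exem}[The trivialization is only bimeromorphic]
Blow up an abelian surface at the origin and at a moving point, and pull back the flat volume form. Then $V$ is constant and $E_y$ is exceptional, but the fibers are not all isomorphic. The product of this family with $(F,\nu_F)$ satisfies $(i)$, $(ii)$ and $(a)$, but not $(b)$.
\end{exem}

\begin{exem}[Condition $(i)$ is needed]
Consider double covers of a fixed elliptic curve, branched at the origin and at a moving point. Let $\nu$ be the pull-back of the flat volume form. Then $T=0$, $E$ is the ramification divisor, and $(ii)$ and $(a)$ hold. The fibers are curves of genus two which vary in moduli.
\end{exem}

\begin{thebibliography}{LSWZ26}

\bibitem[Amb05]{Amb} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[Ber10]{Ber10} B.~Berndtsson, \emph{An introduction to things $\dbar$}, in Analytic and Algebraic Geometry, IAS/Park City Math. Ser. 17 (2010).

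\bibitem[Ber15]{Ber15} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).

\bibitem[BP10]{BP} B.~Berndtsson, M.~P\u aun, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bou04]{Bou} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[CGP19]{CGP} J.~Cao, H.~Guenancia, M.~P\u aun, \emph{Variation of singular K\"ahler--Einstein metrics: Kodaira dimension zero}, with an appendix by V.~Tosatti, arXiv:1908.08087.

\bibitem[CP26]{CP} J.~Cao, M.~P\u aun, \emph{Human variations on AI mathematics}, arXiv:2611.03225.

\bibitem[Dem82]{Dem} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. 15 (1982).

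\bibitem[DHP13]{DHP} J.-P.~Demailly, C.~Hacon, M.~P\u aun, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. 210 (2013).

\bibitem[DPS01]{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001).

\bibitem[Ext26]{Ext} \emph{Pluricanonical extension for K\"ahler divisorial log terminal pair}, arXiv:2612.35096.

\bibitem[GZ15]{GZ} Q.~Guan, X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015).

\bibitem[HL26]{HL} Z.~Hu, K.~Liu, \emph{Good minimal models and termination with scaling for compact K\"ahler pairs}, arXiv:2611.41013.

\bibitem[Iva92]{Iv92} S.~Ivashkovich, \emph{The Hartogs-type extension theorem for meromorphic maps into compact K\"ahler manifolds}, Invent. Math. 109 (1992).

\bibitem[Iva04]{Iv04} S.~Ivashkovich, \emph{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. 160 (2004).

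\bibitem[JP00]{JP} M.~Jarnicki, P.~Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, 2000.

\bibitem[Kaw85]{Kaw} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[Kis78]{Kis} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LSWZ26]{LSWZ} Y.~Li, H.~Sun, Z.~Wang, X.~Zhou, \emph{A solution to Berndtsson's problem and uniqueness of twisted KE currents}, arXiv:2609.18141.

\bibitem[OAI26a]{OAI1} OpenAI, \emph{Logarithmic Kodaira dimension and whole-fiber variation}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI2} OpenAI, \emph{Minimal metrics and interior injectivity for nef adjoints}, preprint, 2026, github.com/openai/math.

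\bibitem[OAI26c]{OAI3} OpenAI, \emph{Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity}, preprint, 2026, github.com/openai/math.

\bibitem[Siu74]{Siu74} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974).

\bibitem[Siu75]{Siu75} Y.-T.~Siu, \emph{Extension of meromorphic maps into K\"ahler manifolds}, Ann. of Math. 102 (1975).

\bibitem[ZZ22]{ZZ} X.~Zhou, L.~Zhu, \emph{Extension of cohomology classes and holomorphic sections defined on subvarieties}, J. Algebraic Geom. 31 (2022).

\end{thebibliography}

\end{document}
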